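# A Short Proof of the Universal Property of Derived Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carchedi and Steffens showed that the ∞-category obtained from smooth manifolds by adjoining finite limits and retracts, while keeping transverse pullbacks, is freely generated by a $C^\infty$-ring object. We give a short proof of this theorem. A regular zero locus of a map $M\to V$ has a cosimplicial resolution by the manifolds $M\times V^p$, and a partition of unity shows that it remains a resolution on smooth functions. The theorem then follows by manipulating products, pullbacks and retracts. The same method gives the comparison with Spivak's model.

## 1. Introduction

Two smooth maps with a common target have a good fibre product when they are transverse. Derived manifolds, introduced by Spivak [Sp], supply the missing fibre products without changing the transverse ones. Carchedi and Steffens [CS] made this into a definition. They ask for an idempotent complete ∞-category $\mathbf{DMfd}$ with finite limits, and a functor $i:\mathbf{Mfd}\to\mathbf{DMfd}$ preserving transverse pullbacks and the point, with the following property.

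**Universal Property 1.** *Whenever $\mathscr C$ is idempotent complete and has finite limits, the restriction*
$$i^*:\operatorname{Fun}^{\mathrm{lex}}(\mathbf{DMfd},\mathscr C)\longrightarrow \operatorname{Fun}^{\pitchfork}(\mathbf{Mfd},\mathscr C)$$
*is an equivalence.*

Here "lex" means preserving finite limits, and $\pitchfork$ means preserving transverse pullbacks and the terminal object. Let $q:\mathbf{Cart}\hookrightarrow\mathbf{Mfd}$ be the full subcategory of Cartesian spaces, that is, manifolds diffeomorphic to some $\mathbb R^n$. The *$C^\infty$-rings in $\mathscr C$* are the functors $\mathbf{Cart}\to\mathscr C$ preserving finite products. They form an ∞-category $\operatorname{Fun}^{\pi}(\mathbf{Cart},\mathscr C)$.

**Universal Property 2.** *For the same $\mathscr C$, the restriction*
$$(iq)^*:\operatorname{Fun}^{\mathrm{lex}}(\mathbf{DMfd},\mathscr C)\longrightarrow \operatorname{Fun}^{\pi}(\mathbf{Cart},\mathscr C)$$
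*is an equivalence.*

The main theorem of [CS], their Theorem 5.3, is that these properties agree. We prove it in the following form.

**Theorem 1.1.** *For every idempotent complete ∞-category $\mathscr C$ with finite limits,*
$$q^*:\operatorname{Fun}^{\pitchfork}(\mathbf{Mfd},\mathscr C)\longrightarrow \operatorname{Fun}^{\pi}(\mathbf{Cart},\mathscr C)$$
*is an equivalence, with inverse given by right Kan extension. Consequently Universal Properties 1 and 2 are equivalent.*

Write $\mathbf{Alg}=\operatorname{Fun}^\pi(\mathbf{Cart},\mathrm{Spc})$ for the ∞-category of simplicial $C^\infty$-rings, and $\mathbf{Alg}^{\mathrm{fp}}$ for its compact objects.

**Corollary 1.2.** *The ∞-category $\mathbf{DMfd}$ exists and is canonically equivalent to $(\mathbf{Alg}^{\mathrm{fp}})^{op}$. The functor $i$ corresponds to $M\mapsto C^\infty(M)$ and is fully faithful.*

The difficulty is to show that $C^\infty(-)$ takes transverse pullbacks to *homotopy* pushouts. In [CS] these pushouts are compared with derived tensor products of commutative algebras, using unramified transformations in the sense of Lurie [DAG]. They are then computed with Koszul complexes and spectral sequences. The final step, from local to global, uses $C^\infty$-spectra and a completeness theorem for homotopy modules, proved by cell decompositions. Steffens's later account [St, §3.1] also passes through commutative algebra. Pardon [Pa] avoids $C^\infty$-rings and works with cosimplicial manifolds. His universal property concerns topological ∞-sites, whose functors respect open embeddings by definition, whereas Theorem 1.1 has no such hypothesis.

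Our proof of Theorem 1.1 uses no tensor products, Koszul complexes, spectral sequences or sheaves. Its only computation is the exactness of one explicit complex of smooth functions. This controls every right Kan extension along $q$ at once.

Several ingredients are borrowed. The resolution is the geometric cobar construction [Re] of $M\to V\leftarrow 0$, in barycentric coordinates. Localizing bar complexes with cutoff functions is familiar from Hochschild homology [Te], and cosimplicial presentations are central to [Pa]. Tubular neighbourhoods and characteristic functions are used as in [MR] and [CS]. The formal Lemma 2.1 and the reduction to the diagonal in Section 4 follow arguments of [CS]. The sheaf argument in Section 5.2 is close to that of Borisov and Noel [BN]. No result of these papers is assumed.

### 1.1. Organization

Section 2 reduces Theorem 1.1 to a statement about space-valued functors. Section 3 resolves zero loci. Section 4 deduces the following result.

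**Theorem.** *If $F:\mathbf{Cart}\to\mathrm{Spc}$ preserves finite products, then $\operatorname{Ran}_qF$ preserves transverse pullbacks and the terminal object.*

Section 5.1 concludes the proofs of Theorem 1.1 and Corollary 1.2. Section 5.2, which is not needed for either, recovers the comparison with Spivak's model.

### 1.2. Conventions

Manifolds are smooth, Hausdorff, second countable, finite dimensional and possibly empty. The letters $V,V'$ denote finite dimensional real vector spaces. We use the language of [HTT], enlarging the universe if necessary so that $\mathscr C$ is small. We write $\operatorname{Tot}$ for limits over $\Delta$ and $|\cdot|$ for colimits over $\Delta^{op}$.

From differential topology we use partitions of unity, the local form of a submersion, and the embedding and tubular neighbourhood theorems. We also use that every closed subset of $\mathbb R^n$ is the zero set of a smooth function. All of these are in [Lee]. Finally, the homotopy groups of a simplicial abelian group are the homology groups of its Moore complex, whose differential is $\sum(-1)^jd_j$ [GJ, III.2].

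## 2. The Universal Property

### 2.1. Kan extensions

Let $e:\mathbf{Cart}\to\mathscr E$ be a fully faithful functor into an essentially small ∞-category. For $F:\mathbf{Cart}\to\mathrm{Spc}$, the Yoneda lemma and the adjunction $e^*\dashv\operatorname{Ran}_e$ give
$$(\operatorname{Ran}_eF)(x)\simeq \operatorname{Map}_{\operatorname{Fun}(\mathbf{Cart},\mathrm{Spc})}\big(\operatorname{Map}_{\mathscr E}(x,e(-)),\,F\big). \tag{2.1}$$

We identify the ring $C^\infty(M)$ with the functor $\mathbb R^n\mapsto C^\infty(M,\mathbb R^n)$, and abbreviate $\operatorname{Ran}_qF$ to $\widetilde F$. Then $\widetilde F$ extends $F$, and
$$\widetilde F(M)\simeq\operatorname{Map}(C^\infty(M),F). \tag{2.2}$$

### 2.2. An extension lemma

Let $\mathcal S$ be a class of finite limit cones in $\mathscr E$ containing the images of the finite product cones of $\mathbf{Cart}$. Write $\operatorname{Fun}^{\mathcal S}$ for the functors that send these cones to limit cones.

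**Lemma 2.1.** *Suppose that:*

1. *$\mathscr E$ is generated by $e(\mathbf{Cart})$ under retracts and the limits in $\mathcal S$;*
2. *$\operatorname{Ran}_eF$ lies in $\operatorname{Fun}^{\mathcal S}(\mathscr E,\mathrm{Spc})$ for every $F\in\mathbf{Alg}$.*

*Then $e^*:\operatorname{Fun}^{\mathcal S}(\mathscr E,\mathscr C)\to\operatorname{Fun}^\pi(\mathbf{Cart},\mathscr C)$ is an equivalence for every idempotent complete $\mathscr C$ with finite limits. Its inverse is $\operatorname{Ran}_e$.*

*Proof.* Let $\mathscr P=\operatorname{Fun}(\mathscr C^{op},\mathrm{Spc})$. Limits and right Kan extensions in $\mathscr P$ are computed objectwise. So by (2), the adjunction $e^*\dashv\operatorname{Ran}_e$ restricts to
$$\operatorname{Fun}^{\mathcal S}(\mathscr E,\mathscr P)\rightleftarrows\operatorname{Fun}^\pi(\mathbf{Cart},\mathscr P).$$
The counit is invertible because $e$ is fully faithful. The objects at which a unit $G\to\operatorname{Ran}_ee^*G$ is invertible include $e(\mathbf{Cart})$, and are closed under retracts and the limits in $\mathcal S$. By (1), the unit is invertible. This proves the lemma with $\mathscr P$ in place of $\mathscr C$.

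The Yoneda embedding $\mathscr C\hookrightarrow\mathscr P$ preserves and reflects limits. By the hypotheses on $\mathscr C$, its essential image is closed under finite limits and retracts. By (1) again, $G\in\operatorname{Fun}^{\mathcal S}(\mathscr E,\mathscr P)$ takes values in $\mathscr C$ if and only if $e^*G$ does. The equivalence therefore restricts as claimed. ∎

## 3. Resolutions of Zero Loci

Call a smooth map $f:M\to V$ **regular** if $0$ is a regular value, and write $Z(f)=f^{-1}(0)$.

**Lemma 3.1.** *Every manifold $L$ embeds in an open set $U\subseteq\mathbb R^n$ admitting a submersion $r:U\to L$ with $r|_L=\mathrm{id}$. Every open $U\subseteq\mathbb R^n$ is the zero locus of a regular map $\mathbb R^{n+1}\to\mathbb R$. Hence every manifold is a retract of the zero locus of a regular map on a Cartesian space.*

*Proof.* For the first claim, embed $L$ in $\mathbb R^n$ and take a tubular neighbourhood. For the second, choose a smooth $\chi$ with $U=\{\chi\ne0\}$ and put $f(x,t)=t\chi(x)-1$. Along $Z(f)$ we have $\partial_tf=\chi(x)\neq0$, and $(x,t)\mapsto x$ is a diffeomorphism $Z(f)\to U$. ∎

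**Definition 3.2.** For a regular map $f:M\to V$ and $p\geq-1$, put
$$X^p(f)=\{(x,v_0,\dots,v_p)\in M\times V^{p+1} : v_0+\dots+v_p=f(x)\}.$$
A monotone map $\alpha:[p]\to[p']$ acts by $(x,v)\mapsto(x,w)$, where $w_j=\sum_{\alpha(k)=j}v_k$. In particular, the coface $d^j$ inserts a zero in position $j$.

This is a coaugmented cosimplicial manifold over $M$. We have $X^{-1}(f)=Z(f)$. For $p\ge0$, forgetting $v_0$ identifies $X^p(f)$ with $M\times V^p$.

**Proposition 3.3.** *For regular $f$, the complex*
$$K(f):\quad \cdots\to C^\infty(X^1(f))\to C^\infty(X^0(f))\to C^\infty(Z(f))\to0,$$
*with differential $\partial=\sum_j(-1)^j(d^j)^*$, is exact.*

*Proof.* We first treat two models.

*(a) $f$ is a projection $W\times V\to V$.* Then $X^p(f)=W\times V^{p+1}$ for all $p\geq-1$. Put
$$(h\varphi)(w,v_0,\dots,v_{p+1})=\varphi(w,v_1,\dots,v_{p+1}).$$
We have $(d^0)^*h=\mathrm{id}$ and $(d^{j+1})^*h=h(d^j)^*$. Hence $\partial h+h\partial=\mathrm{id}$.

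*(b) $\lambda\circ f$ vanishes nowhere, for some linear form $\lambda$ on $V$.* Then $Z(f)=\emptyset$. The function $t=\lambda(v_1)/\lambda(f(x))$ on $X^1(f)$ satisfies $(d^0)^*t=1$ and $(d^1)^*t=0$. It is thus an edge from $0$ to $1$ in the simplicial ring $R=C^\infty(X^\bullet(f))$. The composite
$$\Delta^1\times R\xrightarrow{\ t\times\mathrm{id}\ }R\times R\xrightarrow{\ \text{multiplication}\ }R$$
is a homotopy from the zero map to the identity. So $R$ is contractible and $K(f)$ is exact.

Now let $f$ be any regular map. Each $x\in M$ has an open neighbourhood $U$ with an open embedding $U\subseteq M'$, such that $f|_U$ extends to a map $g:M'\to V$ of type (a) or (b). If $f(x)=0$, this is the local form of a submersion. If $f(x)\neq0$, choose $\lambda$ with $\lambda(f(x))\ne0$ and take $M'=U=\{\lambda\circ f\neq0\}$.

Choose a locally finite partition of unity $(\sigma_\alpha)$ such that each $\sigma_\alpha$ has compact support in one such neighbourhood $U_\alpha$, with model $g_\alpha$. Put $\rho_\alpha=\sigma_\alpha/(\sum_\beta\sigma_\beta^2)^{1/2}$, so that $\sum\rho_\alpha^2=1$.

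The cofaces are maps over the base manifold, so $\partial$ is linear over its functions. Restricting to $U_\alpha$, multiplying by $\rho_\alpha$ and extending by zero therefore defines chain maps
$$a_\alpha:K(f)\to K(g_\alpha),\qquad b_\alpha:K(g_\alpha)\to K(f),$$
and $b_\alpha a_\alpha$ is multiplication by $\rho_\alpha^2$. Given a cycle $\varphi$ of $K(f)$, the model cases let us write $a_\alpha\varphi=\partial\psi_\alpha$. The sum $\psi=\sum b_\alpha\psi_\alpha$ is locally finite, and $\partial\psi=\sum\rho_\alpha^2\varphi=\varphi$. ∎

**Corollary 3.4.** *For every regular $f$ and every functor $F:\mathbf{Cart}\to\mathrm{Spc}$, the coaugmentation induces an equivalence*
$$\widetilde F(Z(f))\simeq\operatorname{Tot}\widetilde F(X^\bullet(f)).$$

*Proof.* By Proposition 3.3, the map of simplicial vector spaces $C^\infty(X^\bullet(f))^n\to C^\infty(Z(f))^n$ is a weak equivalence for each $n$. Colimits in $\operatorname{Fun}(\mathbf{Cart},\mathrm{Spc})$ are computed objectwise, so $|C^\infty(X^\bullet(f))|\simeq C^\infty(Z(f))$ in that ∞-category. Now map into $F$ and use (2.2). ∎

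## 4. Transverse Pullbacks

**Theorem 4.1.** *If $F:\mathbf{Cart}\to\mathrm{Spc}$ preserves finite products, then $\widetilde F$ preserves transverse pullbacks and the terminal object.*

*Proof.* The point is Cartesian, so $\widetilde F$ preserves it. We treat pullbacks in four steps.

**Step 1: products.** Let $f:\mathbb R^n\to V$ and $f':\mathbb R^{n'}\to V'$ be regular. Then $f\times f'$ is regular, and
$$X^\bullet(f\times f')=X^\bullet(f)\times X^\bullet(f').$$
All terms of degree $p\geq0$ are Cartesian spaces, whose products $F$ preserves. Corollary 3.4 therefore shows that the comparison map is an equivalence:
$$\widetilde F(Z(f)\times Z(f'))\simeq\operatorname{Tot}\big(F(X^\bullet(f))\times F(X^\bullet(f'))\big)\simeq\widetilde F(Z(f))\times\widetilde F(Z(f')).$$
For arbitrary manifolds, Lemma 3.1 makes $\widetilde F(M\times M')\to\widetilde F(M)\times\widetilde F(M')$ a retract of such an equivalence. So $\widetilde F$ preserves finite products.

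**Step 2: zero loci.** Let $f:M\to V$ be regular, with $M$ arbitrary. Consider the square of coaugmented cosimplicial manifolds on the left, whose bottom row is constant and whose top map is $(x,v)\mapsto(f(x),v)$. Its part in degree $-1$ is shown on the right.
$$\begin{array}{ccc}X^\bullet(f)&\longrightarrow&X^\bullet(\mathrm{id}_V)\\ \downarrow&&\downarrow\\ M&\xrightarrow{\ f\ }&V\end{array}\qquad\qquad\begin{array}{ccc}Z(f)&\longrightarrow&\{0\}\\ \downarrow&&\downarrow\\ M&\xrightarrow{\ f\ }&V\end{array}$$
In degree $p\geq0$, the top map is $f\times\mathrm{id}:M\times V^p\to V\times V^p$ and the vertical maps are the projections. By Step 1, $\widetilde F$ sends this square to a pullback.

Totalization preserves pullbacks, and the totalization of a constant diagram is its value. Applying Corollary 3.4 to $f$ and to $\mathrm{id}_V$, we conclude that $\widetilde F$ sends the right-hand square to a pullback.

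**Step 3: open targets.** Let $f:M\to L$ and $g:N\to L$ be transverse, with pullback $P$. Suppose that $L$ is open in $V$, and put $\delta(a,b)=a-b$. Consider the diagram
$$\begin{array}{ccccc}P&\longrightarrow&L&\longrightarrow&\{0\}\\ \downarrow&&\downarrow&&\downarrow\\ M\times N&\xrightarrow{f\times g}&L\times L&\xrightarrow{\ \delta\ }&V,\end{array}$$
whose middle vertical map is the diagonal. The map $\delta$ is regular, and so is $\delta\circ(f\times g)$, by transversality. By Step 2, $\widetilde F$ sends the right square and the outer rectangle to pullbacks. It therefore sends the left square to a pullback. With Step 1, this gives
$$\widetilde F(P)\simeq\big(\widetilde F(M)\times\widetilde F(N)\big)\times_{\widetilde F(L)\times\widetilde F(L)}\widetilde F(L)\simeq\widetilde F(M)\times_{\widetilde F(L)}\widetilde F(N).$$

**Step 4: arbitrary targets.** Let $f$ and $g$ be transverse with $L$ arbitrary, and choose $r:U\to L$ as in Lemma 3.1. Since $r$ is a submersion,
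$$M'=\{(x,u)\in M\times U: f(x)=r(u)\}$$
is a manifold. Let $f':M'\to U$ be the projection, and regard $g$ as a map to $U$.

These two maps are transverse. Indeed, at a point $u=f(x)=g(y)$ of $L$, the image of $df'$ is $dr^{-1}(\operatorname{im}df)$. This contains $\ker dr$ and $\operatorname{im}df$, and
$$T_uU=\ker dr+T_uL=\ker dr+\operatorname{im}df+\operatorname{im}dg.$$

The cospan $M\to L\leftarrow N$ is a retract of $M'\to U\leftarrow N$. The inclusion is given by $x\mapsto(x,f(x))$, $L\subseteq U$ and $\mathrm{id}_N$. The retraction is given by $(x,u)\mapsto x$, $r$ and $\mathrm{id}_N$. Hence the comparison map $\widetilde F(P)\to\widetilde F(M)\times_{\widetilde F(L)}\widetilde F(N)$ is a retract of the one for the second cospan, which is an equivalence by Step 3. ∎

## 5. The Universal Property Revisited

### 5.1. Derived manifolds and $C^\infty$-rings

*Proof of Theorem 1.1.* Apply Lemma 2.1 to $q$, with $\mathcal S$ the class of transverse pullbacks and finite products. Binary products are transverse pullbacks over the point, so $\operatorname{Fun}^{\mathcal S}=\operatorname{Fun}^\pitchfork$. Condition (1) holds by Lemma 3.1, and condition (2) is Theorem 4.1. Thus $q^*$ is an equivalence. Since $(iq)^*=q^*i^*$, the functor $(iq)^*$ is an equivalence exactly when $i^*$ is. ∎

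For the corollary we recall general facts about product preserving functors [HTT, Proposition 5.5.8.10]. The ∞-category $\mathbf{Alg}$ is presentable, and its sifted colimits are computed objectwise. The Yoneda embedding $\mathbb R^n\mapsto C^\infty(\mathbb R^n)$ takes finite products to coproducts, and its values are compact.

**Lemma 5.1.** *Every $A\in\mathbf{Alg}^{\mathrm{fp}}$ is a retract of the colimit in $\mathbf{Alg}$ of a finite diagram in $\mathbf{Cart}^{op}$.*

*Proof.* Write $A$ as a colimit of corepresentable functors, indexed by a simplicial set $J$. Then $A$ is the filtered colimit of the colimits in $\mathbf{Alg}$ over the finite simplicial subsets of $J$ [HTT, §4.2.3]. By compactness, $\mathrm{id}_A$ factors through one of them. ∎

*Proof of Corollary 1.2.* Let $\mathscr E=(\mathbf{Alg}^{\mathrm{fp}})^{op}$. It is idempotent complete and has finite limits, because compact objects are closed under retracts and finite colimits. Apply Lemma 2.1 to the Yoneda embedding $e:\mathbf{Cart}\to\mathscr E$, with $\mathcal S$ the class of all finite limits. Condition (1) is Lemma 5.1. Condition (2) holds because (2.1) identifies $\operatorname{Ran}_eF$ with $\operatorname{Map}_{\mathbf{Alg}}(-,F)$. So $e^*$ is an equivalence for every $\mathscr C$.

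By (2.2), Theorem 4.1 says that $C^\infty:\mathbf{Mfd}\to\mathbf{Alg}^{op}$ preserves transverse pullbacks and the terminal object. By Lemma 3.1, it therefore takes values in $\mathscr E$. It restricts to $e$ on $\mathbf{Cart}$, so the pair $(\mathscr E,C^\infty)$ has Universal Property 2. By Theorem 1.1 it has Universal Property 1, which defines $\mathbf{DMfd}$.

Finally, for a manifold $N$, the functor $\operatorname{Hom}_{\mathbf{Mfd}}(N,-)$ preserves transverse pullbacks and the terminal object. By Theorem 1.1, it is the right Kan extension of its restriction $C^\infty(N)$. By (2.2), this says that $\operatorname{Hom}(N,M)\simeq\operatorname{Map}(C^\infty(M),C^\infty(N))$. ∎

### 5.2. Comparison with Spivak's model

We use the ∞-categorical formulation of Spivak's model given in [CS]. An object of $\mathbf{Loc}$ is a topological space $Y$ with an $\mathbf{Alg}$-valued sheaf $\mathcal O_Y$, such that the stalks of $\pi_0\mathcal O_Y$ are local rings with residue field $\mathbb R$. The mapping spaces are
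$$\operatorname{Map}(Y,Y')\simeq\coprod_{\theta:Y\to Y'}\operatorname{Map}(\mathcal O_{Y'},\theta_*\mathcal O_Y).$$
The full subcategory $\mathbf{LRS}$ consists of the objects whose structure sheaf is hypercomplete. The model $\mathbf{dMan}_{\mathrm{Spivak}}$ is the closure of the manifolds in $\mathbf{LRS}$ under finite limits and retracts.

For $S\subseteq\pi_0A$, a map $A\to A[S^{-1}]$ is a **localization at $S$** if, for every $B$, it identifies $\operatorname{Map}(A[S^{-1}],B)$ with the union of those components of $\operatorname{Map}(A,B)$ that send $S$ to units of $\pi_0B$.

**Lemma 5.2.** *If $U=\{\chi\neq0\}\subseteq\mathbb R^n$, then $C^\infty(\mathbb R^n)\to C^\infty(U)$ is a localization at $\chi$.*

*Proof.* Let $B\in\mathbf{Alg}$. Apply Theorem 4.1 to the presentation $U\cong\{t\chi(x)=1\}$. It shows that the fibre of $\widetilde B(U)\to B(\mathbb R^n)$ over $b$ is the homotopy fibre over $1$ of multiplication by $\chi(b)$ on $B(\mathbb R)$. If $\chi(b)$ is a unit in $\pi_0B$, this multiplication is an equivalence and the fibre is contractible. Otherwise the fibre is empty. ∎

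All localizations therefore exist: push out along copies of $C^\infty(\mathbb R)\to C^\infty(\mathbb R\setminus0)$.

Let $\mathrm{Sp}(A)$ be the set of $C^\infty$-homomorphisms $x:\pi_0A\to\mathbb R$, with the sets $\{x:x(a)\neq0\}$ as a basis of open sets. For $W$ open, put
$$\mathcal O_A(W)=A[S_W^{-1}],\qquad S_W=\{a: x(a)\neq0\text{ for all }x\in W\}.$$
By the universal property of localization, $\mathcal O_A$ is a presheaf, and $\operatorname{Spec}A=(\mathrm{Sp}(A),\mathcal O_A)$ is functorial in $A$.

**Proposition 5.3.** *For $A\in\mathbf{Alg}^{\mathrm{fp}}$, the pair $\operatorname{Spec}A$ lies in $\mathbf{LRS}$, and $A\to\mathcal O_A(\mathrm{Sp}(A))$ is an equivalence. For a manifold $M$, the natural map $(M,C^\infty_M)\to\operatorname{Spec}C^\infty(M)$ is an equivalence.*

*Proof.* If $A$ is a retract of $A'$, then $\mathcal O_A$ is a retract of a pushforward of $\mathcal O_{A'}$, and each of its stalks is a retract of a stalk of $\mathcal O_{A'}$. So all the assertions pass to retracts. By Lemma 5.1, we may assume that $A$ is the colimit of a finite diagram $D:J\to\mathbf{Cart}^{op}$.

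The Bousfield–Kan formula [Sh, §12] expresses this colimit as the realization of a simplicial object with terms $\coprod_{\sigma\in J_p}C^\infty(D(\sigma(0)))$. Each $J_p$ is finite, so these terms lie in the full subcategory $\mathbf{Cart}^{op}$. Thus $A\simeq|C^\infty(X^\bullet)|$ for a cosimplicial Cartesian space $X^\bullet$.

Mapping into $\mathbb R$ identifies $\mathrm{Sp}(A)$ with the equalizer $Z\subseteq X^0$ of $d^0$ and $d^1$. It carries the subspace topology, since $C^\infty(X^0)\to\pi_0A$ is surjective and every open subset of $X^0$ is a nonvanishing locus. Identify $X^1$ with $\mathbb R^m$, and let $g_1,\dots,g_m$ be the components of $d^0-d^1$. They cut out $Z$ and vanish in $\pi_0A$.

The maps $[p]\to[0]$ make $X^\bullet$ a cosimplicial manifold over $X^0$. For an open set $U=\{\chi\neq0\}$ in $X^0$, let $X^\bullet_U$ be its preimage, and put $A_U=|C^\infty(X_U^\bullet)|$. Applying Lemma 5.2 in each degree shows that $A\to A_U$ is a localization at $\chi$. If $a\in C^\infty(X^0)$ has no zero on $Z\cap U$, then $a^2+\sum g_j^2$ has no zero on $U$, so $a$ is a unit in $\pi_0A_U$. Hence
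$$\mathcal O_A(Z\cap U)\simeq A_U,$$
naturally in $U$. Taking $U=X^0$ gives $\mathcal O_A(Z)\simeq A$. The stalk of $\pi_0\mathcal O_A$ at $x\in Z$ is a quotient of the ring of smooth germs at $x$, and it maps onto $\mathbb R$. It is therefore local with residue field $\mathbb R$.

For the sheaf condition, let $K_U$ be the Moore complex of $C^\infty(X_U^\bullet)$, a complex of $C^\infty(U)$-modules. Given an open cover $U=\bigcup U_\alpha$, choose a subordinate partition of unity $(\sigma_\alpha)$. The augmented Čech complex
$$0\to K_U\to\prod K_{U_\alpha}\to\prod K_{U_\alpha\cap U_\beta}\to\cdots$$
has the contraction $(hc)_{\alpha_1\dots\alpha_k}=\sum_\alpha\sigma_\alpha c_{\alpha\alpha_1\dots\alpha_k}$. This commutes with the Moore differential, so the product totalization is contractible. Thus $K_U$ is the homotopy limit of the Čech diagram. Passing to underlying spaces preserves limits, so $U\mapsto A_U$ is a sheaf.

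Every family of open subsets of $Z$ is the trace of a family $(U_\alpha)$, so $\mathcal O_A$ is a sheaf as well. It is hypercomplete because the open subsets of $Z$ are paracompact of bounded covering dimension [HTT, Theorem 7.2.3.6 and Corollary 7.2.1.12].

For the last assertion, Lemma 3.1 lets us assume that $M=Z(f)$ for a regular $f:\mathbb R^n\to V$. By Proposition 3.3, we may run the argument above with $X^\bullet=X^\bullet(f)$. Then $Z=M$, and the same proposition applied to $f|_U$ gives $A_U\simeq C^\infty(M\cap U)$. ∎

**Theorem 5.4.** *The functor $\operatorname{Spec}$ induces an equivalence $\mathbf{DMfd}\simeq\mathbf{dMan}_{\mathrm{Spivak}}$.*

*Proof.* We claim that for $Y\in\mathbf{Loc}$ and $A\in\mathbf{Alg}^{\mathrm{fp}}$, taking global sections gives an equivalence
$$\operatorname{Map}(Y,\operatorname{Spec}A)\simeq\operatorname{Map}(A,\mathcal O_Y(Y)). \tag{5.1}$$

Given $\varphi:A\to\mathcal O_Y(Y)$ and $y\in Y$, let $\theta_\varphi(y):\pi_0A\to\mathbb R$ be the composite with the residue map at $y$. It is a map of $\mathbb R$-algebras, hence a $C^\infty$-homomorphism by Hadamard's lemma. The resulting map $\theta_\varphi:Y\to\mathrm{Sp}(A)$ is continuous, since the locus where $\varphi(a)$ has invertible germ is open.

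Now fix a continuous map $\theta:Y\to\mathrm{Sp}(A)$. Each $\mathcal O_A(W)$ is a localization of $A$. So $\operatorname{Map}(\mathcal O_A,\theta_*\mathcal O_Y)$ is the space of those $\varphi$ that send $S_W$ to units over $\theta^{-1}(W)$, for every $W$. Invertibility can be checked on germs: spaces of inverses are empty or contractible, so local inverses glue. The condition on $\varphi$ thus says that $\theta(y)(a)\neq0$ implies $\theta_\varphi(y)(a)\neq0$, for all $y$ and $a$. Two $\mathbb R$-algebra maps to $\mathbb R$ with nested kernels are equal, so the condition is $\theta=\theta_\varphi$. Taking the disjoint union over $\theta$ proves (5.1).

By (5.1), the functor $\operatorname{Spec}:(\mathbf{Alg}^{\mathrm{fp}})^{op}\to\mathbf{LRS}$ preserves finite limits. Taking $Y=\operatorname{Spec}B$ and using Proposition 5.3 shows that it is fully faithful. Its source is idempotent complete and has finite limits, so its essential image is closed under finite limits and retracts. This image contains all manifolds by Proposition 5.3, and is generated by the Cartesian spaces by Lemma 5.1. It is therefore $\mathbf{dMan}_{\mathrm{Spivak}}$, and Corollary 1.2 completes the proof. ∎
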